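\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Semi}{{\mathbb R}^n_+}
\newcommand{\Mm}{\mathcal{M}^-_{\lambda ,\Lambda}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[A short proof of a Liouville theorem in halfspaces]{A short proof of the Liouville theorem for fully nonlinear uniformly elliptic inequalities in halfspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Leoni's theorem that the inequality $\Mm(D^2u)+u^p\leq 0$, where $\Mm$ is Pucci's minimal operator, has no positive viscosity solution in a halfspace when $-1\leq p\leq \frac{\Lambda n+\lambda}{\Lambda n-\lambda}$. The whole range, endpoints included, is obtained by applying the definition of viscosity solution to four explicit functions. The main point is that a homogeneous subsolution, multiplied by the logarithm of the distance to the boundary, is already a barrier for the critical inequality.
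\end{abstract}

\maketitle

\section{Introduction}

This note concerns positive solutions of
\begin{equation}\label{ineq}
\Mm(D^2u)+u^p\leq 0\qquad\text{in }\ \Semi=\{x=(x',x_n)\in\R^{n-1}\times\R\,:\,x_n>0\}.
\end{equation}
Here $\Lambda\geq\lambda>0$ and, for a symmetric matrix $X$ with eigenvalues $\mu_1,\dots,\mu_n$,
$$
\Mm(X)=\inf_{\lambda I\leq A\leq\Lambda I}\tr(AX)=\lambda\sum_{\mu_i>0}\mu_i+\Lambda\sum_{\mu_i<0}\mu_i .
$$
An operator $F$ with ellipticity constants $\lambda,\Lambda$ and $F(x,O)=0$ lies above $\Mm$, so nonexistence for \eqref{ineq} rules out positive supersolutions of all the corresponding equations $F(x,D^2u)+u^p=0$.

Solutions are understood in the viscosity sense \cite{CC,CIL}. Thus a positive solution in an open set is a lower semicontinuous function $u$, with values in $(0,+\infty)$, such that
\begin{equation}\label{def}
u(y)^p\leq-\Mm(D^2\varphi(y))
\end{equation}
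whenever $\varphi$ is of class $C^2$ near $y$ and $u-\varphi$ has a local minimum at $y$. No boundary or growth condition is imposed. We give a new proof of the following result of Leoni \cite[Theorem 1.1]{L}.

\begin{theorem}\label{main}
Let $n\geq2$ and $\omega=\Lambda/\lambda$. If
$$
-1\leq p\leq\frac{\omega n+1}{\omega n-1},
$$
then \eqref{ineq} has no positive viscosity solution.
\end{theorem}

For the Laplacian in cones, results of this kind are found in \cite{BCN,KLM} for $p>1$ and in \cite{KLMS} for $p<1$. Pucci's operators in the whole space were treated by Cutr\`{\i} and Leoni \cite{CL}. The known proofs of Theorem \ref{main} start from Leoni's discovery that
\begin{equation}\label{Phi}
\Phi(x)=\frac{x_n^{\omega}}{|x|^{\omega(n+1)-1}}
\end{equation}
satisfies $\Mm(D^2\Phi)\geq0$, which is checked in \cite{L} by diagonalizing $D^2\Phi$. From there two routes are available.

The first one covers the whole range of $p$. It transposes to $\Mm$ the argument of Armstrong and Sirakov \cite[Theorem 5.1]{AS}, which rests on a quantitative strong maximum principle and on a form of the weak Harnack inequality. In \cite{L} that argument is applied to the homogeneous solutions of \cite{M,ASS}, whose degree is estimated by means of $\Phi$.

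The second one, in \cite[Section 3]{L}, is limited to $p\geq1$. It uses two Hadamard type theorems and, for the critical exponent, the barrier
$$
\Phi(x)\Big(a\ln d(x)+b\,\frac{x_n^2}{|x|^2}\Big),\qquad d(x)=|x|\Big(\frac{|x|}{x_n}\Big)^{\frac{\omega-1}{\omega n}},
$$
whose verification is a second and longer eigenvalue computation. Lu and Zhu \cite{LZ} adapted this construction to systems.

The proof below uses no result on elliptic equations, only \eqref{def}. For $p\geq1$ we keep the function $\Phi$ and the plan of \cite{CL,L}: bound $u$ from below by a homogeneous subsolution, gain a logarithm, and contradict an upper bound given by a cut--off function. Three ingredients, which we have not found in the earlier work, make the proof short.
\begin{itemize}
\item The matrix $D^2\Phi/\Phi$ is the sum of two rank one matrices and a multiple of a reflection. Superadditivity of $\Mm$ then gives the subsolution property in one line.
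\item The critical barrier can be taken to be $\Phi\ln x_n$. It needs no corrector, and it vanishes on the boundary of $\{x_n>1\}$.
\item The range $-1\leq p<1$ is settled by touching $u$ once, with a power of $(x_n-1)\ln(R/x_n)-|x'|^2/R$.
\end{itemize}
We also replace the Hadamard type theorems by a standard device, namely minimizing the quotient of $u$ and a squared paraboloid, as in the upper bound for the principal eigenvalue in \cite{BNV}.

Section 2 contains the two subsolutions and the two ways in which \eqref{def} is used. Theorem \ref{main} is proved in Section 3.

\section{Explicit subsolutions and two comparison lemmas}

We write $\M=\mathcal{M}^-_{1,\omega}=\lambda^{-1}\Mm$ and
$$
\gamma=\omega n-1,\qquad \beta=\gamma+\omega,\qquad q=1+\frac2\gamma=\frac{\omega n+1}{\omega n-1},
$$
so that $\Phi=x_n^\omega|x|^{-\beta}\leq|x|^{-\gamma}$ and $\gamma>0$. Being an infimum of linear maps, $\M$ is superadditive and positively homogeneous. Moreover $\M(X)=\tr X$ if $X\geq O$, and $\M(X)=\omega\tr X$ if $X\leq O$.

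\begin{lemma}\label{sub}
Let $\Gamma=\Phi\ln x_n$ and $K=(2\omega\beta)^{2\beta/\gamma}$. Then
$$
\M(D^2\Phi)\geq0\quad\text{in }\Semi,\qquad\quad -\M(D^2\Gamma)\leq K\,\Phi^q\quad\text{in }\{x_n>1\}.
$$
\end{lemma}

\begin{proof}
Put $\nu=x/|x|$ and $\xi=D\ln\Phi=\frac{\omega}{x_n}e_n-\frac{\beta}{|x|}\nu$. Then
$$
\frac{D^2\Phi}{\Phi}=\xi\otimes\xi+D^2\ln\Phi
=\xi\otimes\xi-\frac{\omega}{x_n^2}\,e_n\otimes e_n+\frac{\beta}{|x|^2}\,(2\nu\otimes\nu-I).
$$
The reflection $2\nu\otimes\nu-I$ has eigenvalues $1,-1,\dots,-1$, and $|\xi|^2=\frac{\omega^2}{x_n^2}+\frac{\beta(\beta-2\omega)}{|x|^2}$. Applying $\M$ to the three terms separately, we get
$$
\frac{\M(D^2\Phi)}{\Phi}\geq|\xi|^2-\frac{\omega^2}{x_n^2}+\frac{\beta\,(1-\omega(n-1))}{|x|^2}
=\frac{\beta\,(\beta-\omega(n+1)+1)}{|x|^2}=0 .
$$

Next, let $x_n>1$ and $t=x_n/|x|$. By the product rule,
$$
D^2\Gamma=(\ln x_n)\,D^2\Phi+\frac{\Phi}{x_n^2}\Big[(2\omega-1)\,e_n\otimes e_n-\beta t\,(\nu\otimes e_n+e_n\otimes\nu)\Big].
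$$
For $I\leq A\leq\omega I$ we have $Ae_n\cdot e_n\geq1$ and $|A\nu\cdot e_n|\leq\omega$, so the value of $\M$ on the bracket is at least $1-2\omega\beta t$. The value of $\M$ on the first term is nonnegative. Since $s-1\leq s^{2\beta/\gamma}$ for all $s\geq0$, it follows that
$$
-\M(D^2\Gamma)\leq\frac{\Phi}{x_n^2}\,(2\omega\beta t-1)\leq K\,\Phi\,\frac{t^{2\beta/\gamma}}{x_n^2}=K\,\Phi^{1+2/\gamma},
$$
where the last equality holds because $\Phi=t^\beta x_n^{-\gamma}$.
\end{proof}

\begin{remark}
The choice of $\ln x_n$ is best understood for the Laplacian, where $\Phi=x_n/|x|^n$ and
$$
-\Delta(\Phi\ln|x|)=\frac{n\,\Phi}{|x|^2},\qquad
-\Delta(\Phi\ln x_n)=\Phi\Big(\frac{2n}{|x|^2}-\frac1{x_n^2}\Big).
$$
The first expression is not bounded by a multiple of $\Phi^q$ as $x_n/|x|\to0$, and this is why the barrier in \cite{L} needs a corrector. The second one is negative in that region.
\end{remark}

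In the next two lemmas $\Omega\subset\R^n$ is a nonempty open set, $p\in\R$, and $u$ is a positive viscosity solution of $\M(D^2u)+u^p\leq0$ in a neighbourhood of $\overline\Omega$. We touch $u$ from below, first by adding a constant to a given function and then by multiplying it by a constant.

\begin{lemma}\label{add}
Let $\varphi\in C^2(\Omega)\cap C(\overline\Omega)$ tend to $0$ at infinity. If $-\M(D^2\varphi)<u^p$ in $\Omega$ and $\varphi\leq u$ on $\partial\Omega$, then $\varphi\leq u$ in $\Omega$.
\end{lemma}

\begin{proof}
The function $u-\varphi$ is lower semicontinuous in $\overline\Omega$, nonnegative on $\partial\Omega$, and has nonnegative lower limit at infinity. If it were negative somewhere, it would attain its minimum at a point of $\Omega$, and \eqref{def} would fail there.
\end{proof}

\begin{lemma}\label{mult}
Let $\Omega$ be bounded, let $k\geq1$, and let $\psi\in C^2(\Omega)\cap C(\overline\Omega)$ be positive in $\Omega$ and zero on $\partial\Omega$. Then $u/\psi^k$ attains its minimum over $\Omega$ at some point $y$, and
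\begin{equation}\label{touch}
u^{p-1}\psi^2\leq-k\,\psi\,\M(D^2\psi)-k(k-1)\,|D\psi|^2\qquad\text{at }y .
\end{equation}
\end{lemma}

\begin{proof}
Since $\min_{\overline\Omega}u>0$, the lower semicontinuous function $u/\psi^k$ tends to $+\infty$ at $\partial\Omega$. Hence it attains a minimum $c>0$ at some $y\in\Omega$, and $u-c\,\psi^k$ has minimum zero at $y$. At this point
$$
D^2(c\,\psi^k)=\frac{k\,u}{\psi^2}\,\big(\psi\,D^2\psi+(k-1)\,D\psi\otimes D\psi\big),
$$
so \eqref{touch} follows from \eqref{def} and superadditivity.
\end{proof}

\section{Test functions and the Liouville theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that \eqref{ineq} has a positive solution $u$. Replacing $u(x)$ by $u(\sqrt\lambda\,x+e_n)$, we may assume that $u>0$ and $\M(D^2u)+u^p\leq0$ in a neighbourhood of $\overline{\Semi}$.

\medskip
\noindent\emph{Case $1\leq p\leq q$.}
Let $m>0$ be the minimum of $u$ on the compact set $\overline{B_1}\cap\overline{\Semi}$. The subsolution $m\Phi$ is at most $m$ on the unit hemisphere, and it vanishes for $x_n=0$ and at infinity. Lemma \ref{add} in $\Semi\setminus\overline{B_1}$ gives $u\geq m\Phi$ there.

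In $\{x_n>1\}$ we have $\Phi\leq1$. Therefore, with $\varepsilon=m^p/(2K)$, Lemma \ref{sub} gives
$$
-\M(D^2(\varepsilon\Gamma))<m^p\Phi^q\leq(m\Phi)^p\leq u^p\qquad\text{in }\{x_n>1\}.
$$
Since $\Gamma$ vanishes for $x_n=1$ and at infinity, Lemma \ref{add} now yields
\begin{equation}\label{lower}
u\geq\varepsilon\,\Phi\ln x_n\qquad\text{in }\{x_n>1\}.
\end{equation}

For $R>1$, apply Lemma \ref{mult} in the ball $B_R(2Re_n)$ with $k=2$ and $\psi=R^2-|x-2Re_n|^2$. Here $\M(D^2\psi)=-2\omega n$ and $|D\psi|^2=4(R^2-\psi)$. Dividing \eqref{touch} by $\psi^2$ and maximizing a quadratic polynomial in $1/\psi$, we find a point $y$ of the ball with
$$
u(y)^{p-1}\leq\frac{4(\omega n+2)}{\psi(y)}-\frac{8R^2}{\psi(y)^2}\leq\frac{(\omega n+2)^2}{2R^2}.
$$
As $y_n>R$ and $|y|<3R$, \eqref{lower} gives $u(y)\geq\varepsilon\,3^{-\beta}R^{-\gamma}\ln R$. Hence
$$
R^{2-\gamma(p-1)}\,\big(\varepsilon\,3^{-\beta}\ln R\big)^{p-1}\leq\tfrac12(\omega n+2)^2\qquad\text{for all }R>1 .
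$$
This is false for large $R$: the power of $R$ is positive if $p<q$, while for $p=q$ it is zero and the power of the logarithm is positive.

\medskip
\noindent\emph{Case $-1\leq p<1$.}
For $R>2$, let
$$
\psi(x)=(x_n-1)\ln\frac{R}{x_n}-\frac{|x'|^2}{R},\qquad \Omega=\{x\,:\,1<x_n<R,\ \psi(x)>0\}.
$$
The set $\Omega$ is bounded, it contains $2e_n$, and $\psi=0$ on $\partial\Omega$. The matrix $D^2\psi$ is diagonal, with entries $-2/R$ and $-1/x_n-1/x_n^2$, which in $\Omega$ lie between $-2/x_n$ and $0$. Since also $0<\psi\leq x_n\ln R$, we have
$$
-\psi\,\M(D^2\psi)\leq2\omega n\ln R\qquad\text{in }\Omega .
$$
Apply Lemma \ref{mult} with $k=\frac{2}{1-p}\geq1$. For this $k$ we have $u^{p-1}\psi^2=(u/\psi^k)^{p-1}$. As $p<1$, this function attains its maximum over $\Omega$ at $y$. In particular, its value at $2e_n$ is bounded by the right hand side of \eqref{touch} at $y$, and so
$$
u(2e_n)^{p-1}\,\ln^2\frac R2\leq2k\,\omega n\ln R\qquad\text{for all }R>2 .
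$$
This too is false for large $R$.
\end{proof}

\begin{remark}
The exponent $k=2/(1-p)$ plays the role of the power substitution of \cite{KLS}, recalled in \cite{L}, which relates different values of $p$. The hypothesis $p\geq-1$ enters only through $k\geq1$, which lets us discard the gradient term in \eqref{touch}.
\end{remark}

\begin{remark}
By the strong maximum principle, a nonnegative solution of $\Mm(D^2u)\leq0$ in $\Semi$ is either positive or identically zero. Thus, for $1\leq p\leq q$, the only nonnegative solution of \eqref{ineq} is $u\equiv0$. This is the form of the result given in \cite[Theorem 3.1]{L}.
\end{remark}

\begin{remark}
The existence statements that accompany Theorem \ref{main} in \cite{L} can be checked as quickly, with the functions used there. If $p<-1$, a large multiple of $x_n^{2/(1-p)}$ solves \eqref{ineq}. If $p>1+\frac{2}{\omega(n-1)}$, take $b=\frac{p+1}{p-1}$, $v=x_n|x|^{-b}$ and $A=\omega I-(\omega-1)\,\nu\otimes\nu$. Then $b<\omega(n-1)+1$ and
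$$
\M(D^2v)\leq\tr(AD^2v)=-b\,\big(\omega(n-1)+1-b\big)\frac{x_n}{|x|^{b+2}},\qquad v^p\leq\frac{x_n}{|x|^{b+2}},
$$
so a small multiple of $v$ solves \eqref{ineq}. For $\omega>1$ we make no claim about the exponents between $q$ and $1+\frac{2}{\omega(n-1)}$. In the plane the exact threshold is determined in \cite{L2}.
\end{remark}

\end{document}
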